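# Lanczos Is Time-Optimal Among Basis-Independent Eigenvector Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lanczos method approximates the top eigenvector of a positive definite matrix $\Sigma$ in $\tilde O(\mathrm{nnz}(\Sigma)/\sqrt{\mathrm{gap}})$ operations. Known matching lower bounds count matrix-vector products, so they do not constrain an algorithm that reads the entries of $\Sigma$. We prove lower bounds on the total number of arithmetic operations. They apply to every *basis-independent* algorithm, meaning one whose answer rotates when its input is rotated. Such an algorithm may use unlimited memory, sparse factorizations, repeated squaring and fast matrix multiplication.

- **Top Eigenvector Computation:** For every $\beta<1/2$, constant overlap with the top eigenvector requires $\mathrm{nnz}(\Sigma)/\mathrm{gap}^{\beta}$ operations in the worst case.
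- **Linear System Solving:** For every $\beta<1/2$, approximately solving a positive definite system $B$ of condition number $\kappa$ requires $\mathrm{nnz}(B)\cdot\kappa^{\beta}$ operations in the worst case.

Thus the exponents of Lanczos and conjugate gradients are optimal in this class. Both statements rest on one hypothesis, that the dual exponent of matrix multiplication satisfies $\alpha\le 1/2$. A proof of this inequality was announced in 2026. Under the weaker hypothesis $\omega>2$, both statements hold for $\beta<\omega/6$.

The proof shows that a fast basis-independent algorithm must apply a polynomial in $\Sigma$ to its start vectors. It then shows that polynomials of high degree cannot be applied to sparse matrices substantially faster than by iteration.

## 1 Introduction

Let $\Sigma\in\mathbb R^{d\times d}$ be positive definite, with top eigenvector $v_1$ and $\mathrm{gap}=(\lambda_1-\lambda_2)/\lambda_1$. The Lanczos method finds $v_1$ using about $1/\sqrt{\mathrm{gap}}$ passes over the nonzero entries of $\Sigma$. Its cost is therefore the *product* of the input size and a spectral quantity.

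Garber, Hazan, Jin, Kakade, Musco, Netrapalli and Sidford [GHJ+16] set out to break this product. For $\Sigma=A^\top A$, their shift-and-invert method runs in time $\tilde O(\mathrm{nnz}(A)+d\,\mathrm{sr}(A)/\mathrm{gap}^2)$, where $\mathrm{sr}$ is the stable rank. Their accelerated method runs in time $\tilde O(\mathrm{nnz}(A)^{3/4}(d\,\mathrm{sr}(A))^{1/4}/\sqrt{\mathrm{gap}})$. When $d\,\mathrm{sr}(A)\ge \mathrm{nnz}(A)$, neither bound improves on Lanczos. This leaves the basic question of whether the product is necessary.

Counting matrix-vector products cannot answer this question. With fast rectangular matrix multiplication, polynomially many products with a dense matrix cost little more than one. Repeated squaring reaches degree $N$ in $\log N$ matrix operations. A direct solver applies $(\lambda I-\Sigma)^{-1}$ without iterating at all. A lower bound on time has to account for all of these.

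We prove such a bound for algorithms whose answer does not depend on the coordinate system. The restriction concerns only the map from input to output. The computation of that map is arbitrary.

### 1.1 Our Approach

The argument compares what an algorithm does on dense inputs with what it does on sparse inputs.

*Dense inputs determine the form of the answer.* By a theorem of Andrews [And22], a computation much cheaper than matrix multiplication cannot detect that a matrix has an eigenspace of large dimension. Near such a matrix, the output is therefore a single rational function of the input. We perturb the large eigenspace and differentiate, which exposes a scalar rational filter. A pole of the filter would again cost a matrix multiplication, so the filter is a polynomial. Symmetry then forces the entire output to be given by such polynomials. To isolate $v_1$, one of them must have degree at least about $N=1/\sqrt{\mathrm{gap}}$.

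*Sparse inputs make this answer expensive.* Basis independence forces the algorithm to apply the same polynomial to a sparse block of our choice. We choose a block that contains the circuit of a nearly optimal matrix multiplication algorithm. Two delay lines feed $N$ different inputs through this circuit. The leading term of the polynomial then evaluates a matrix product with one dimension $N$ times larger. For suitable rectangular shapes, this product is almost $N$ times as expensive as the circuit.

### 1.2 Our Results

Theorem 13 assumes $\alpha\le1/2$. It shows that no basis-independent algorithm finds the top eigenvector in $\mathrm{nnz}(\Sigma)^{1+o(1)}/\mathrm{gap}^{\beta}$ operations with $\beta<1/2$. The bound holds at inverse polynomial gaps and at constant accuracy. Theorem 14 is the analogue for linear systems. Lanczos and conjugate gradients belong to the class, so the exponent $1/2$ is tight.

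The class also contains:

- block and restarted Krylov methods, and Rayleigh quotient iteration;
- shift-and-invert with any exact solver, including sparse direct solvers;
- rational filters and repeated squaring;
- preconditioners built from Gaussian sketches with at most $\sqrt d$ columns.

Theorem 11, which needs no symmetry assumption, is of independent interest. It says that evaluating any polynomial of degree at least $N$ in a sparse matrix costs $\mathrm{nnz}\cdot N^{1-o(1)}$ operations, even for a single entry of the result.

**Status of the hypothesis.** OpenAI has announced $\omega\le9/4$ [OAI26]. The lower bounds $\omega\ge 9/4$ and $\alpha\le1/2$ have also been announced; see the accounts in [WA26, §1.2.1] and [RK26, §1]. We have not verified these lower bounds, so we keep them as explicit hypotheses. With $\omega=9/4$ alone, our exponent is $3/8$.

**Limitations.** We do not prove a lower bound for all algorithms. Exact symmetry is essential to the argument. It excludes methods whose errors depend on the coordinates, such as incomplete factorizations and the row-sampling solver of [GHJ+16]. Some restriction is unavoidable in our nonuniform model: a computation tree can read $O(\log(d/\mathrm{gap}))$ bits of each entry and then look up an answer. In Section 6 we give a complementary conditional bound that assumes no symmetry.

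### 1.3 Previous Work

**Query lower bounds.** The optimality of Krylov methods in the number of matrix-vector products is known for eigenvectors [SER18, BHSW20] and for linear systems [BHSW20, DEM26]. These results allow no other access to the matrix.

**Running time lower bounds.** Musco et al. [MNS+18] reduce triangle detection to accurate estimation of spectral sums. Their reductions do not cover the top eigenvector. Bafna and Vyas [BV21] prove that approximate linear solving is hard under conjectures about computing rank. They also note that fast verification of solutions obstructs reductions from SETH. On the algorithmic side, Kelner [Kel26] solves sparse systems in $\tilde O(d\cdot\mathrm{nnz})$ bit operations when the condition number is polynomial. Our bounds concern larger gaps, where Lanczos is faster than this.

| Work | Algorithms covered | Hypothesis | Bound |
|---|---|---|---|
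| [SER18, BHSW20] | Matrix-vector queries only | None | $\tilde\Omega(\mathrm{gap}^{-1/2})$ queries |
| **Theorem 13** | Basis-independent, full access | $\omega>2$ | $\mathrm{nnz}\cdot\mathrm{gap}^{-\omega/6+o(1)}$ operations |
| **Theorem 13** | Basis-independent, full access | $\alpha\le 1/2$ | $\mathrm{nnz}\cdot\mathrm{gap}^{-1/2+o(1)}$ operations |

*Table 1: Lower bounds for top eigenvector computation.*

**Tools.** We use results of Baur and Strassen [BS83], Strassen [Str88], Cohn and Umans [CU13], and Andrews [And22]. We also need a quantitative form of the announced upper bound $\alpha\ge1/2$. We prove it in the Appendix by the method of [OAI26], and claim no novelty for it.

### 1.4 Paper Organization

- **Section 2** defines the model and collects tools from algebraic complexity.
- **Section 3** shows that fast basis-independent algorithms are polynomial filters.
- **Section 4** proves that polynomial filters of high degree are expensive.
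- **Section 5** derives the main lower bounds.
- **Section 6** considers algorithms without symmetry.

## 2 Preliminaries

### 2.1 The Model

A *pattern* $E\subseteq[d]^2$ is a symmetric set containing the diagonal. The pattern of $\Sigma$ is its support together with the diagonal.

An *algorithm* consists of one algebraic computation tree for each pattern. The tree reads the entries of $\Sigma$ and of a standard Gaussian matrix $G=(g_1,\dots,g_k)\in\mathbb R^{d\times k}$, where $k\le\sqrt d$. It performs $+,-,\times,/$ with arbitrary real constants, branches on signs, and outputs $x(\Sigma,G)\in\mathbb R^d$. A division by zero produces the output $0$. Square roots are not included; the methods listed above have root-free forms.

We write $T(E)$ for the depth of the tree for $E$. The trees may depend arbitrarily on $d$, on $E$ and on the promised gap.

**Definition 1 (Basis Independence).** Let $\Omega$ be an open set of symmetric matrices that is closed under orthogonal conjugation. An algorithm is *equivariant on $\Omega$* if, for every $\Sigma\in\Omega$, every orthogonal $Q$ and almost every $G$,
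$$x(Q\Sigma Q^\top,QG)=Q\,x(\Sigma,G).$$
An eigenvector algorithm is *basis-independent* if this holds up to a nonzero scalar factor. A linear system solver is basis-independent if it is equivariant when the right-hand side is rotated along with $G$. Random mixtures of such algorithms are allowed, and are charged their worst-case depth.

### 2.2 Matrix Multiplication

We write $\langle n_1,n_2,n_3\rangle$ for the matrix multiplication tensor and $\underline R$ for border rank over $\mathbb C$. Let $\omega(a_1,a_2,a_3)$ be the exponent of the rank of $\langle m^{a_1},m^{a_2},m^{a_3}\rangle$. Then $\omega=\omega(1,1,1)$ and $\alpha=\sup\{t:\omega(1,1,t)=2\}$. The hypothesis $\alpha\le1/2$ implies $\omega>2$.

**Fact 2 ([Str88]).** There is a compact set $\Delta\subseteq[0,1]^3$, closed under permuting coordinates, such that
$$\omega(a_1,a_2,a_3)=\max_{p\in\Delta}\,a\cdot p,\qquad \underline R\langle n_1,n_2,n_3\rangle\ge n_1^{p_1}n_2^{p_2}n_3^{p_3}\quad\text{for all }p\in\Delta.$$

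Call $p_1$ an *admissible slope* if $p\in\Delta$ and some $a\in\mathbb R_{>0}^3$ satisfies
$$\omega(a)=a\cdot p>a_1+\max(a_2,a_3).$$

**Lemma 3 (Admissible Slopes).** If $\omega>2$, some admissible slope is at least $\omega/3$. If $\alpha\le1/2$, admissible slopes come arbitrarily close to $1$.

*Proof.* For the first claim, take a maximizer at $a=(1,1,1)$ and put its largest coordinate first.

For the second, take a maximizer $p$ at $a=(1,1,t)$ with $1/2<t<1$. Then $\omega(a)>2$, so $p_1$ is admissible. Lemma 18 in the Appendix gives $p_1+p_2\le1+\sqrt{1-p_3}$. Hence
$$2<p_1+p_2+tp_3\le 2+(t-1/2)p_3-p_3^2/8 .$$
So $p_3<8(t-1/2)$, and $p_1>1-p_3$. Let $t\to1/2$. ∎

We set $\omega'=(2\omega+2)/3$. If $\omega>2$, then $2<\omega'\le\omega$.

**Fact 4 ([CU13]).** Every tensor with the same support as $\langle m,m,m\rangle$ has border rank at least $m^{\omega'}$.

Cohn and Umans prove $\omega\le(3\omega_s-2)/2$, where $\omega_s$ is the exponent of the least rank of such a tensor. The border version follows by taking tensor powers, since $R(T^{\otimes L})\le\mathrm{poly}(L)\,\underline R(T)^L$.

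### 2.3 Complexity of Rational Functions

A tuple of complex polynomials has *border complexity* at most $s$ if it is a limit of tuples computed by division-free circuits with $s$ nonscalar multiplications. Linear operations are free.

For a rational function $f$, let $\mathcal C(f)$ be the least border complexity of a pair $(P,Q)$ with $f=P/Q$. The fraction need not be reduced. We call $f$ *regular* at a point if its reduced denominator is nonzero there.

Along a path of a computation tree, we can carry numerators and denominators separately. Every value computed in $T$ steps is then a quotient $P/Q$, where the pair $(P,Q)$ costs at most $3T$ multiplications.

**Fact 5 ([And22]).** Let $q$ be a nonzero polynomial in the entries of a square matrix. If $q$ vanishes on all matrices of rank at most $r$, then its border complexity is $\Omega(\underline R\langle r,r,r\rangle)$, and hence $\Omega(r^\omega)$.

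**Lemma 6 (Symmetric Low Rank Matrices).** The conclusion of Fact 5 also holds for a nonzero polynomial $q$ on symmetric matrices that vanishes on all real symmetric matrices of rank at most $r$.

*Proof.* We have $q(Y^\top Y)=0$ for all real $Y$ with $r$ rows, and hence for all complex $Y$. So $q$ vanishes on all complex symmetric matrices of rank at most $r$.

Let $J(X)=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$, with an extra diagonal entry $1$ if the dimension is odd. All invertible complex symmetric matrices are congruent, so $q(R^\top J(I)R)\ne0$ for some $R$. The polynomial $X\mapsto q(R^\top J(X)R)$ is nonzero and vanishes when $\operatorname{rank}X\le(r-1)/2$. Apply Fact 5. ∎

**Lemma 7 (Rules for $\mathcal C$).** Let $f$ be a rational function.

1. If a polynomial map $\varphi$ costs $t$ multiplications and $f$ is regular at some point of its image, then $\mathcal C(f\circ\varphi)\le\mathcal C(f)+t$.
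2. A derivative of $f$ in a constant direction has complexity at most $3\mathcal C(f)+3$.
3. If $f$ is a polynomial, its top homogeneous part has complexity at most $\mathcal C(f)$.
4. At any regular point, the third derivative tensor of $f$ has border rank at most $6(\mathcal C(f)+3)$.

*Proof.* Let $(P,Q)$ attain $s=\mathcal C(f)$.

(1) Write $(P,Q)=h\cdot(P_0,Q_0)$ with $P_0/Q_0$ reduced. Choose a constant vector $w$ such that $h(\varphi(y)+\varepsilon w)$ is not identically zero, and let $\varepsilon^e h_1(y)$ be its lowest term in $\varepsilon$. Then $\varepsilon^{-e}(P,Q)(\varphi+\varepsilon w)$ tends to $h_1\cdot(P_0\circ\varphi,Q_0\circ\varphi)$.

(2) Differentiate the circuit gate by gate, and use the pair $(P'Q-PQ',Q^2)$.

(3) The top homogeneous parts of $P$ and $Q$ are limits under rescaling. Their quotient is the top part of $f$.

(4) By continuity, we may assume that $(P,Q)$ is computed exactly and that $Q=1$ at the point. With $u=Q-1$, the polynomial $P(1-u)(1+u^2)$ agrees with $f$ through order three. Its gradient costs at most $3(s+3)$ multiplications [BS83]. Each multiplication contributes two rank-one terms to the second derivative of the gradient. ∎

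## 3 Fast Algorithms Are Polynomial Filters

Throughout this section, $\omega>2$, the dimension $d$ is large, and $k\le\sqrt d+1$.

### 3.1 The Hard Distribution

Let $\gamma\in[d^{-1/2},1/20)$ and set
$$N=\lfloor\gamma^{-1/2}\rfloor,\qquad \ell=\lfloor d/(8N)\rfloor,\qquad r=(N+1)\ell+1,\qquad z=1/4 .$$
For $0\le t\le N$, let $\xi_t=\frac34+\frac14\cos(t\pi/N)$. The random matrix $\Sigma_0$ has an eigenbasis drawn uniformly from $SO(d)$. Its eigenvalues are independent:

- one is uniform in $[1+3\gamma,1+4\gamma]$;
- for each $t$, a cluster of $\ell$ of them is uniform in $[\xi_t-\rho,\xi_t+\rho]$;
- the remaining $d-r$ equal $z$.

The radius $\rho\in(0,\gamma/2]$ is fixed in Lemma 12. The matrix $\Sigma_0$ is positive definite with gap greater than $\gamma$. Also $d/9\le r\le d/4+1$.

### 3.2 Matrix-Valued Functions

Write $\pi(M)=(\operatorname{tr}M,\operatorname{tr}M^2)$. For $n\times n$ matrices, put $\pi_0=\pi(zI)$.

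**Lemma 8 (Cheap Matrix Functions).** There is a constant $c>0$ such that the following holds for large $n$. Let $\Psi$ be a real rational map from symmetric $n\times n$ matrices to $n\times n$ matrices, regular at $zI$. Suppose that $\Psi(RMR^\top)=R\Psi(M)R^\top$ for all $R\in SO(n)$, and that $\mathcal C(\Psi_{11})\le cn^{\omega'}$. Then
$$\Psi(M)=\psi(M,\pi(M))$$
for a rational function $\psi$ of three variables that is regular at $(z,\pi_0)$. Moreover, $\psi(\cdot,\pi_0)$ is a polynomial.

*Proof.* **Dependence on the spectrum.** Let $h(\zeta,\mu)=\Psi(\operatorname{diag}(\zeta,\mu))_{11}$, where $\mu\in\mathbb R^{n-1}$. This function is symmetric in $\mu$. The value $\Psi((\zeta)\oplus M')_{11}$ is $h$ evaluated at the eigenvalues of $M'$.

Take a point near $(z,\dots,z)$ with distinct $\mu_i$, and three disjoint index sets $I,J,K$ of size $\lfloor (n-1)/3\rfloor$. Perturb $\operatorname{diag}(\mu)$ by a symmetric matrix $X$ supported on the blocks between these sets. Since $X$ has zero diagonal, the $i$th eigenvalue becomes
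$$\mu_i+\sum_{j\neq i}\frac{X_{ij}^2}{\mu_i-\mu_j}+\sum_{j,l\ne i}\frac{X_{ij}X_{jl}X_{li}}{(\mu_i-\mu_j)(\mu_i-\mu_l)}+O(\|X\|^4).$$
The cubic term of $\Psi_{11}$ is therefore $2\sum_{I\times J\times K}W_{ijl}X_{ij}X_{jl}X_{li}$. Here $W_{ijl}$ is the second divided difference of the values $\partial h/\partial\mu_i$, $\partial h/\partial\mu_j$, $\partial h/\partial\mu_l$ at the nodes $\mu_i,\mu_j,\mu_l$.

By symmetry, if one $W_{ijl}$ is not identically zero, then all of them are nonzero at a generic point. The cubic term then has the support of matrix multiplication. For small $c$ this contradicts Fact 4 and Lemma 7(4).

So every $W_{ijl}$ vanishes, which means that $\nabla_\mu h\in\operatorname{span}(\mathbf 1,\mu)$. Write $h$ as a rational function of $\zeta$ and the first $n-1$ power sums of $\mu$. The gradients of these power sums are generically independent, so only the first two sums occur. Hence $h=\psi(\zeta,\pi(\operatorname{diag}(\zeta,\mu)))$ for some rational $\psi$.

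To see that $\psi$ is regular at $(z,\pi_0)$, restrict to $\mu=(\mu_1,\mu_2,z,\dots,z)$. Write $h=P/Q$ there, with $Q(z,z,z)\ne0$. Multiply both $P$ and $Q$ by $Q(\zeta,\mu_2,\mu_1)$. Both become symmetric in $\mu_1,\mu_2$, so both are polynomials in $\zeta$ and $\pi$. The denominator remains nonzero at the base point.

For diagonal $M$, the matrix $\Psi(M)$ commutes with all diagonal sign matrices in $SO(n)$, so it is diagonal. Equivariance now gives $\Psi(M)=\psi(M,\pi(M))$.

**Absence of poles.** Let $S$ be symmetric of order $n-2$. Put
$$\tau=nz-\operatorname{tr}S,\qquad u=\tfrac12(nz^2-\operatorname{tr}S^2)-\tfrac14\tau^2,\qquad K(S)=\frac\tau2I+\frac12\begin{pmatrix}1+u&\mathrm i(1-u)\\\mathrm i(1-u)&-1-u\end{pmatrix}.$$
The second summand of $K(S)$ is traceless and squares to $uI$. So the complex symmetric matrix $M(S)=S\oplus K(S)$ satisfies $\pi(M(S))=\pi_0$. It can be computed with $O(n^2)$ multiplications.

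All eigenvalues of $M(zI)$ equal $z$, so $\Psi$ is regular there. Let $\phi=\psi(\cdot,\pi_0)$. By Lemma 7(1),
$$\mathcal C(\phi(S)_{11})\le cn^{\omega'}+O(n^2).$$

Suppose that $\phi$ is not a polynomial. Taking $S=\zeta I$ shows that $\phi(S)_{11}$ is not a polynomial either. Its reduced denominator divides a product of the irreducible polynomials $\det(S-\zeta_iI)$, where the $\zeta_i$ are the poles of $\phi$. So one of these determinants divides every denominator of $\phi(S)_{11}$. After a translation, Lemma 6 gives $\mathcal C(\phi(S)_{11})=\Omega(n^\omega)$. This is a contradiction for small $c$. ∎

### 3.3 The Structure Theorem

Call a directed graph *oriented* if it has no loops and no cycles of length two. Its *generic adjacency matrix* $H$ has a separate variable on each edge. For an oriented graph, $\operatorname{tr}H=\operatorname{tr}H^2=0$.

Suppose that $\Gamma$ is oriented and has at most $d/4$ vertices. Define
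$$U=\frac1{\sqrt2}\begin{pmatrix}I\\ \mathrm iI\end{pmatrix},\qquad S(H)=UH\bar U^\top+\bar UH^\top U^\top .$$
Since $U^\top U=0$ and $\bar U^\top U=I$, the symmetric matrix $S(H)$ is similar to $H\oplus H^\top$. Also $\bar U^\top S(H)^jU=H^j$ for all $j\ge0$.

Place $S(H)$ on the last coordinates of $\mathbb R^d$, and let $E_\Gamma$ be the resulting pattern. It consists of the diagonal and at most eight positions for each edge of $\Gamma$.

**Theorem 9 (Structure of Fast Equivariant Algorithms).** There is a constant $c>0$ with the following property. Let $x$ be equivariant on a set $\Omega$ containing every possible $\Sigma_0$, and suppose that $T([d]^2)\le cd^{\omega'}$. Then for almost every $(\Sigma_0,G)$ there are real polynomials $\phi_1,\dots,\phi_k$ such that:

1. $x(\Sigma_0,G)=\sum_j\phi_j(\Sigma_0)g_j$.
2. For every $\Gamma$ as above, each entry of each $\phi_j(zI+H)$ has complexity $O(T(E_\Gamma)+d)$.

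*Proof.* **Step 1: The algorithm is locally rational.** Let $q(\Sigma,G)$ be a nonzero numerator or denominator in the tree for the full pattern. Applying Lemma 6 to $q(zI+\cdot\,,G)$, for a suitable fixed $G$, shows that $q$ does not vanish on all inputs with $\operatorname{rank}(\Sigma-zI)\le r$.

These inputs are parametrized analytically by the connected manifold $SO(d)\times\mathbb R^r\times\mathbb R^{d\times k}$. Our distribution has a density on this manifold, so $q(\Sigma_0,G)\neq0$ almost surely. For the same reason, all entries of $\Sigma_0$ are almost surely nonzero.

The tree is finite. So almost surely, all inputs near $(\Sigma_0,G)$ follow the same path, and the output is one rational map $\hat x$ that is regular at $(\Sigma_0,G)$. Equivariance holds as an identity for $\hat x$ when $Q$ is near $I$. It therefore holds for all $Q\in SO(d)$.

Let $V_1$ be spanned by $g_1,\dots,g_k$ and the $r$ eigenvectors whose eigenvalues differ from $z$. This subspace is invariant under $\Sigma_0$. Its orthogonal complement $V_2$ has dimension $n\ge d/2$. Choose an orthonormal eigenbasis $O$ that lists $V_1$ first, and define
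$$F(\Sigma,Y)=O^\top\hat x(O\Sigma O^\top,OY).$$
In this basis, our input is the *base point* $(\Sigma_1\oplus zI,(G_1;0))$, with $\Sigma_1$ diagonal. The map $F$ is $SO(d)$-equivariant and regular at the base point. Every linear form in $F$ has complexity $O(cd^{\omega'})$.

By Definition 1, for every $\Sigma$ near the base point, *whatever its pattern*, we have
$$x(\Sigma,Y)=F(\Sigma,Y)\quad\text{for almost every nearby }Y. \tag{1}$$

**Step 2: Differentiation exposes the filters.** Write $F=(F_1,F_2)$ according to $V_1\oplus V_2$. Fix a unit eigenvector $v\in V_1$ of $\Sigma_1$, with eigenvalue $\lambda$. At the point $(\Sigma_1\oplus M,(G_1;0))$, define the following for $w\in V_2$:

- $\Psi_j(M)w$ is the derivative of $F_2$ when the $j$th column of $Y$ moves in direction $w$.
- $\Theta(M)w$ is the derivative of $F_2$ when $\Sigma$ moves in direction $wv^\top+vw^\top$.

These maps are $SO(n)$-equivariant and regular at $zI$. By Lemma 7(1,2), their entries have complexity $O(cd^{\omega'})$. For small $c$, Lemma 8 gives
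$$\Psi_j(M)=\psi_j(M,\pi(M)),\qquad\Theta(M)=\theta(M,\pi(M)).$$
It also shows that $\phi_j:=\psi_j(\cdot,\pi_0)$ and $\theta(\cdot,\pi_0)$ are polynomials. The $\phi_j$ do not depend on $v$.

**Step 3: The filters determine the output.** Differentiate the equivariance identity along the rotation generated by $K=wv^\top-vw^\top$. The matrix $\Sigma$ moves in direction $w'v^\top+vw'^\top$, where $w'=(\lambda I-M)w$. The $j$th column of $Y$ moves in direction $\langle v,g_j\rangle w$. The $V_2$ component of $KF$ is $\langle v,F_1\rangle w$. Hence
$$\Theta(M)(\lambda I-M)+\sum_j\langle v,g_j\rangle\Psi_j(M)=\langle v,F_1\rangle I .$$
Consequently, the rational function
$$\chi(\zeta,\pi)=(\lambda-\zeta)\theta(\zeta,\pi)+\sum_j\langle v,g_j\rangle\psi_j(\zeta,\pi)$$
takes the same value at all eigenvalues $\zeta$ of $M$, when $\pi=\pi(M)$. Two eigenvalues and the two coordinates of $\pi(M)$ are algebraically independent. So $\chi$ does not depend on $\zeta$.

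Now set $\pi=\pi_0$ and compare $\zeta=z$ with $\zeta=\lambda$. Since $\theta(\cdot,\pi_0)$ has no pole at $\lambda$, at the base point we obtain
$$\langle v,F_1\rangle=\sum_j\phi_j(\lambda)\langle v,g_j\rangle .$$
This holds for every eigenvector $v$ of $\Sigma_1$. At the base point, $F_2$ is fixed by $SO(n)$ and is therefore zero. This proves the first claim.

**Step 4: Transfer to sparse inputs.** Inputs with pattern exactly $E_\Gamma$ come arbitrarily close to the base point. By (1) and Fubini's theorem, some path of the tree for $E_\Gamma$ agrees with $F$ on a set of positive measure among these inputs. That path computes the restriction of $F$ to the pattern, as an identity of rational functions.

So every linear form in this restriction has complexity $O(T(E_\Gamma)+d)$. By Lemma 7(1,2), the same bound holds for each entry of $\bar U^\top\Psi_j(zI+S(H))U$, where $S(H)$ and $U$ are padded with zeros. Since $\pi(zI+S(H))=\pi_0$, this matrix equals $\phi_j(zI+H)$. ∎

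## 4 Polynomial Filters Cannot Be Fast-Forwarded

We first recall how a bilinear algorithm yields a sparse factorization. This is the standard construction of Yates.

**Lemma 10 (Sparse Factorization).** Fix $a\in\mathbb R^3_{>0}$ and $\eta>0$. There is an integer $m_0\geq 2$ such that, for every $m=m_0^L$, there are integers $n_i\in[m^{a_i},m^{a_i+\eta}]$ with the following property.

For $Y\in\mathbb C^{n_2\times n_3}$, the linear map $X\mapsto XY$ on $n_1\times n_2$ matrices is a product of $2L+1$ matrices. Together they have $O(Lm^{\omega(a)+\eta})$ rows, columns and nonzero entries. The middle factor is diagonal, with entries linear in $Y$. The other factors are constant.

*Proof.* For large $m_0$, the tensor $\langle\lceil m_0^{a_1}\rceil,\lceil m_0^{a_2}\rceil,\lceil m_0^{a_3}\rceil\rangle$ has a decomposition of rank $R_0\le m_0^{\omega(a)+\eta}$. Take its $L$th tensor power. The encoding of $X$ and the decoding of the product are $L$th Kronecker powers of matrices of size at most $R_0\times R_0$. Apply each of them one Kronecker factor at a time. Each resulting matrix has at most $R_0^{L+1}$ nonzero entries. ∎

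**Theorem 11 (No Fast-Forwarding).** Let $p_1$ be an admissible slope and let $\sigma<p_1$. There is $\nu_0>0$ such that the following holds for every $\nu\in(0,\nu_0]$ and all large $d$, with $N=\lfloor d^\nu\rfloor$.

There is an oriented graph $\Gamma$ with at most $d/8$ vertices and at most $d/8$ edges such that, for every polynomial $\phi$ of degree at least $N$, some entry of $\phi(H)$ has complexity at least $dN^\sigma$.

*Proof.* Let $a$ and $p$ witness admissibility, and put $w=\omega(a)$. Set
$$\nu_0=\frac{w-a_1-\max(a_2,a_3)}{2w}.$$
Choose $\eta>0$ with $3\eta/w<\min\{1,\nu(p_1-\sigma)\}$. Apply Lemma 10 with the largest $m=m_0^L$ such that $m^{w+3\eta}\le d$. View the factorization as a layered graph whose paths from inputs to outputs have $h=2L+1$ edges. Let $N'=\lfloor N/2\rfloor$.

Add a directed path $s_0\to\dots\to s_{N'-1}$ and a directed cycle $r_0\to\dots\to r_{N'-1}\to r_0$. Join each $s_t$ to every input vertex of the layered graph. Join every output vertex to each $r_t$. Call the result $\Gamma$.

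By the choice of $\nu_0$, we have $N\le m^{w-a_1-\max(a_2,a_3)}$. The number of vertices and edges is therefore
$$O\big(Lm^{w+\eta}+Nn_1(n_2+n_3)\big)=O(m^{w+2\eta})=o(d).$$

Now specialize the edge weights:

- The path and the cycle have weight one.
- The layered graph computes $X\mapsto XY$.
- The edges from $s_t$ into the layered graph carry the entries of a variable matrix $X_t$.
- The edges from the layered graph into $r_t$ carry the entries of a variable matrix $Z_t$.

Let $D=\deg\phi$, and note that $D\ge N'+h+1$. Consider a walk of length $D$ from $s_0$ that leaves the path at $s_t$ and enters the cycle at $r_{t'}$. It ends at $r_{t'+D-t-h-2}$, with indices taken modulo $N'$. So it ends at $r^*=r_{D-h-2}$ exactly when $t'=t$. Under our specialization,
$$(H^D)_{s_0,r^*}=\sum_{t<N'}\langle Z_t,X_tY\rangle .$$
The right side is the trilinear form $\langle N'n_1,n_2,n_3\rangle$.

Before specialization, a nonzero multiple of $(H^D)_{s_0,r^*}$ is the top homogeneous part of $\phi(H)_{s_0,r^*}$. Lemma 7(3,1,4) and Fact 2 give
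$$6\big(\mathcal C(\phi(H)_{s_0,r^*})+3\big)\ge\underline R\langle N'n_1,n_2,n_3\rangle\ge (N')^{p_1}m^{w}=\Omega\big(N^{p_1}d^{1-3\eta/w}\big).$$
By the choice of $\eta$, this exceeds $dN^\sigma$ by a polynomial factor. ∎

## 5 Main Lower Bounds

### 5.1 The Degree of a Successful Filter

The next lemma is a block version of the classical Chebyshev argument. We use the distribution of Section 3.1.

**Lemma 12 (Low Degree Filters).** For a sufficiently small radius $\rho$, the following holds with probability $1-o(1)$. Every vector $\phi=(\phi_1,\dots,\phi_k)$ of real polynomials of degree at most $N$ satisfies
$$\Big\|\sum_j\phi_j(\Sigma_0)g_j\Big\|\ge\frac{\sqrt\ell}{4e^7}\,\|\phi(\lambda)\|\qquad\text{for all }\lambda\in[1,1+5\gamma].$$

*Proof.* Let $\mu=\max_t\|\phi(\xi_t)\|$, and let $L_t$ be the Lagrange basis for the nodes $\xi_t$. For $\lambda\ge1$, the signs of $L_t(\lambda)$ alternate. So $\sum_t|L_t(\lambda)|=T_N(4\lambda-3)$, where $T_N$ is the Chebyshev polynomial. For $\lambda\in[1,1+5\gamma]$, this gives
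$$\|\phi(\lambda)\|\le T_N(1+20\gamma)\mu\le e^{N\sqrt{40\gamma}}\mu\le e^7\mu .$$
By continuity of the $L_t$, we can choose $\rho$ independently of $\phi$ so that
$$\|\phi(\zeta)-\phi(\xi_t)\|\le\frac{\mu}{8\sqrt k}\qquad\text{whenever }|\zeta-\xi_t|\le\rho .$$

Let $G_t$ be the $\ell\times k$ matrix of coordinates of $G$ along the eigenvectors in cluster $t$. It is standard Gaussian, and $k=o(\ell)$. With probability $1-o(1)$, all singular values of all the $G_t$ lie in $[\sqrt\ell/2,2\sqrt\ell]$.

Project $\sum_j\phi_j(\Sigma_0)g_j$ onto the cluster that attains $\mu$. The projection has norm at least
$$\|G_t\phi(\xi_t)\|-\|G_t\|_F\cdot\frac{\mu}{8\sqrt k}\ge\frac{\sqrt\ell\,\mu}{4}. \qquad ∎$$

### 5.2 Eigenvectors and Linear Systems

**Theorem 13 (Top Eigenvector Lower Bound).** Assume either that $\alpha\le1/2$ and $0<\beta<1/2$, or that $\omega>2$ and $0<\beta<\omega/6$. There is $\delta_0>0$ such that the following holds for every $\delta\in(0,\delta_0]$ and all large $d$, with $\gamma=d^{-\delta}$.

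Consider a basis-independent algorithm for positive definite $d\times d$ matrices with gap greater than $\gamma$. Suppose that on each such matrix, with probability at least $1/2$, it returns $x\ne0$ with $\langle x,v_1\rangle^2\ge\|x\|^2/100$. Then some pattern $E$ has
$$T(E)\ge|E|\cdot\gamma^{-\beta}.$$

*Proof.* By Lemma 3, there is an admissible slope $p_1>2\beta$. Choose $\sigma\in(2\beta,p_1)$, and take $\nu_0$ from Theorem 11. Let
$$\delta_0=\min\{1/2,\ 2\nu_0,\ \omega'-2\}.$$

By averaging, we may fix one member of the random mixture that succeeds with probability at least $1/2$ on $(\Sigma_0,G)$. Add one more Gaussian column $g$, and replace a nonzero output $x$ by $\langle x,g\rangle x/\|x\|^2$. This costs $O(d)$ operations and almost surely preserves the direction of the output. It also makes the algorithm equivariant.

If $T([d]^2)\ge d^2\gamma^{-\beta}$, we are done. Otherwise $T([d]^2)=o(d^{\omega'})$, and Theorem 9 writes the output as $x=\sum_j\phi_j(\Sigma_0)g_j$.

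With probability at least $0.9-o(1)$, the event of Lemma 12 holds and $\|G^\top v_1\|^2\le10k$. If in addition every $\phi_j$ has degree at most $N$, then
$$\langle x,v_1\rangle^2\le10k\,\|\phi(\lambda_1)\|^2=O(k/\ell)\,\|x\|^2=o(1)\,\|x\|^2,$$
so the algorithm fails. Hence, for some input, one of the $\phi_j$ has degree at least $N$.

Take $\Gamma$ from Theorem 11 with $\nu=\delta/2$, and apply that theorem to the polynomial $\phi_j(z+\cdot)$. Together with Theorem 9(2), it gives
$$T(E_\Gamma)+d=\Omega(dN^\sigma).$$
Since $|E_\Gamma|\le2d$ and $\sigma>2\beta$, the claim follows. ∎

The theorem also applies to the usual Rayleigh quotient guarantee, since $x^\top\Sigma x\ge(1-\gamma/2)\lambda_1\|x\|^2$ implies $\langle x,v_1\rangle^2\ge\|x\|^2/2$. It applies as well when the input is a data matrix $A$ with $\Sigma=A^\top A$, provided the algorithm is independent of the bases of both rows and columns. To see this, restrict to symmetric positive definite $A$.

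**Theorem 14 (Linear System Lower Bound).** Take $\beta$, $\delta$ and $d$ as in Theorem 13, and let $\kappa=d^\delta$. Consider a basis-independent solver for positive definite matrices $B$ of condition number less than $\kappa$. Suppose that for every such $B$ and every $b$, it returns $x$ with $\|Bx-b\|\le\|b\|/\kappa$ with probability at least $1/2$. Then some pattern $E$ has
$$T(E)\ge|E|\cdot\kappa^\beta .$$

*Proof.* Let $\gamma=1/\kappa$ and $\lambda=1+5\gamma$. Run the solver on $B=\lambda I-\Sigma$, with $b=g_1$ an additional Gaussian column. This is an equivariant algorithm in $(\Sigma,G)$, with $O(|E|)$ extra operations. For $\Sigma=\Sigma_0$, the spectrum of $B$ lies in $[\gamma,1)$, so the promise holds.

As before, we may assume that Theorem 9 applies. The residual $b-Bx$ is then given by the polynomial vector
$$e_1-(\lambda-\zeta)\phi(\zeta),$$
which has norm one at $\zeta=\lambda$. Suppose that every $\phi_j$ has degree less than $N$. By Lemma 12, with probability $1-o(1)$ the residual then has norm $\Omega(\sqrt\ell)=\Omega(\sqrt d\,\gamma^{1/4})$. With probability $1-o(1)$, this exceeds $\gamma\|b\|$.

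So for some input, one of the $\phi_j$ has degree at least $N$. We conclude as in Theorem 13. ∎

## 6 Algorithms Without Symmetry

We close with evidence that the exponent $1/2$ does not depend on basis independence. Here the input is a product of sparse matrices, whose *size* is their total number of rows, columns and nonzero entries. Lanczos applies to such inputs without change.

In the *switched iteration problem*, we are given orthogonal matrices $U_0,U_1\in\mathbb R^{n\times n}$, a word $u\in\{0,1\}^N$ and a unit vector $b$. We must compute $U_{u_N}\cdots U_{u_1}b$ to error $1/n$. We know of no algorithm that is polynomially faster than $Nn^2$. The problem is a numerical analogue of the one underlying the NFA Acceptance Hypothesis [BGKL24], although we know of no reduction between them.

**Theorem 15 (Conditional Bound for All Algorithms).** Suppose that a real RAM algorithm takes a product of size $s$ that is symmetric positive definite with gap at least $\gamma$. Suppose that it finds $\pm v_1$ to error $\epsilon$, with probability $2/3$, in time $s^{1+o(1)}\gamma^{-\beta}\,\mathrm{polylog}(1/\epsilon)$. Then for every $\eta>0$ and $N\le n^{0.17}$, switched iteration can be solved with probability $2/3$ in time $O(n^{2+\eta}N^{2\beta})$.

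*Proof.* We use the Feynman–Kitaev clock construction [KSV02]. On vectors $(y,x_1,\dots,x_N)\in\mathbb R\oplus(\mathbb R^n)^N$, define a linear map $L$ whose $t$th block is $x_t-U_{u_t}x_{t-1}$, where $x_0=yb$.

Rotate the $t$th block by the inverse of $U_{u_t}\cdots U_{u_1}$. Then $L^\top L$ becomes a direct sum of one path Laplacian and $n-1$ path Laplacians grounded at one end. Its kernel is spanned by the true trajectory, and its other eigenvalues lie in $[N^{-2},4]$. So $\Sigma=5I-L^\top L$ has gap at least $1/(5N^2)$, and its top eigenvector is the normalized trajectory.

To apply $L$, multiply all $N$ blocks by both $U_0$ and $U_1$, select the required results, and subtract. Coppersmith [Cop82] proved that $\omega(0.17,1,1)=2$ over the reals. Lemma 10 therefore expresses $L$, and hence $\Sigma$, as a product of size $O(n^{2+\eta/2})$. The factors can be computed within the same bound, by applying the encoding of $U_0$ and $U_1$ one Kronecker factor at a time.

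Call the algorithm with $\epsilon=n^{-3}$, and divide the last block of its output by the first coordinate. ∎

Thus any $\beta<1/2$ for this input format would fast-forward arbitrary switched orthogonal dynamics. We leave open whether a similar tight reduction exists for a single explicit sparse symmetric matrix.

## A Appendix

We prove the inequality used in Lemma 3. It implies the announced upper bounds $\omega\le9/4$ and $\alpha\ge1/2$. The tensor constructions follow the method of [OAI26]. We keep the three legs separate in order to treat rectangular shapes.

Tensors are trilinear forms with legs $X,Y,Z$. A *character* $\Lambda$ is a nonnegative function on tensors that is additive on direct sums, multiplicative on tensor products, monotone under degeneration, and equal to one on $xyz$.

Let $D_X(m)=x\sum_{i\le m}y_iz_i$. Then $\Lambda(D_X(m))=m^{p_X}$ for some $p_X\in[0,1]$. Define $p_Y$ and $p_Z$ in the same way. The set $\Delta$ of Fact 2 consists of these triples [Str88]. In Lemmas 16 and 17 we assume that all three exponents are positive.

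**Lemma 16 (Sums Sharing One Leg).** Let $T=\sum_hT_h$, where the summands share their $X$ variables but have disjoint $Y$ variables and disjoint $Z$ variables. Then
$$\Lambda(T)^{1/p_X}\ge\sum_h\Lambda(T_h)^{1/p_X}.$$

*Proof.* Suppose that there are $M$ summands, and let $\zeta$ be a primitive root of unity of order $5M$. Take the direct sum of $5M$ copies of $T$. In copy $j$, substitute
$$x\mapsto\sum_g\zeta^{2jg}\varepsilon^{g^2}x^{(g)},\qquad y_h\mapsto\sum_u\zeta^{j(u-h)}\varepsilon^{hu-h^2}y_h^{(u)},\qquad z_h\mapsto\sum_v\zeta^{-j(v+h)}\varepsilon^{-hv}z_h^{(v)},$$
where $g,h,u,v\in[M]$.

Summing over $j$ keeps only the terms with $u-v+2(g-h)=0$. These terms carry the factor $\varepsilon^{(g-h)^2}$. The limit as $\varepsilon\to0$ is a multiple of $\bigoplus_hT_h\otimes D_X(M)$. Hence
$$5M\Lambda(T)\ge M^{p_X}\sum_h\Lambda(T_h).$$

Now let $T=T_1+T_2$. Apply this inequality to the $\binom L{qL}$ summands of $T^{\otimes L}$ in which $T_1$ occurs $qL$ times. Taking $L$th roots and letting $L\to\infty$ gives
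$$\Lambda(T)\ge e^{p_X\mathsf H(q)}\Lambda(T_1)^q\Lambda(T_2)^{1-q},$$
where $\mathsf H$ is the entropy function. Optimizing over $q$ proves the claim for two summands. The general case follows by induction. ∎

Let $C(a,b)=\sum_{i<a,\,j<b}x_iy_jz_{i+j}$ be the polynomial multiplication tensor. Evaluation and interpolation give $\Lambda(C(a,b))\le a+b-1$.

**Lemma 17 (Growth of Polynomial Multiplication).** For each $a\ge1$ there are numbers $e_{XZ}(a),e_{XY}(a)\ge0$ with sum at most one such that, for all $b\ge1$,
$$\ln\frac{\Lambda(C(a,b+1))}{\Lambda(C(a,b))}\ge p_X\ln\Big(1+\frac1{b+a\,e_{XZ}(a)}\Big).$$
The same inequality holds with $e_{XY}(a)$ when the legs $Y$ and $Z$ of $C$ are exchanged.

*Proof.* Put $u(b)=\Lambda(C(a,b))^{1/p_X}$ and $u(0)=0$. Define $u'$ in the same way with $Y$ and $Z$ exchanged.

*Concavity.* The tensor $C(a,b)\otimes D_X(2)$ multiplies a polynomial $f(t)$ by $g_0(t)+g_1(t)w$. Multiplication preserves the subspaces of multiples of $w-t$. On these subspaces it acts as $C(a,b-1)$, and on the quotients it acts as $C(a,b+1)$.

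Choose complements to the two subspaces. Scale the input complement by $\varepsilon$ and the output complement by $\varepsilon^{-1}$. This removes the off-diagonal block in the limit. Lemma 16 then gives $2u(b)\ge u(b-1)+u(b+1)$. So $u$ is concave, and so is $u'$.

*Slicing.* Let $P=h+h'+a-1$, and cut the $y$ and $z$ indices of $C(a,mP)$ into $m$ periods of length $P$. Set the leftover $z$ variables to zero. In each period, call the first $h$ of the $y$ variables and the first $h+a-1$ of the $z$ variables *early*. Call the others *late*.

An early $y$ meets only early $z$ variables of its own period. A late $z$ meets only late $y$ variables of its own period. Scale each late $y$ by $\varepsilon$ and each late $z$ by $\varepsilon^{-1}$. In the limit we obtain $m$ copies of $C(a,h)$ and $m$ copies of $C(a,h')$ with $Y$ and $Z$ exchanged, all sharing the leg $X$. Lemma 16 gives
$$u(mP)\ge m\big(u(h)+u'(h')\big).$$

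Let $K=\lim_{b\to\infty}u(b)/b$, which exists by concavity. Letting $m\to\infty$ gives
$$u(h)+u'(h')\le K(h+h'+a-1).$$
In particular $K>0$. Letting $h'\to\infty$, and then exchanging the roles of $u$ and $u'$, shows that $u'$ has the same limiting slope $K$.

Define $e_{XZ}(a)=\sup_h(u(h)/K-h)/a$, and define $e_{XY}(a)$ from $u'$ in the same way. These numbers are nonnegative, and their sum is at most one. Concavity gives
$$u(b+1)-u(b)\ge K\ge \frac{u(b)}{b+a\,e_{XZ}(a)},$$
and likewise for $u'$. ∎

**Lemma 18 (Rectangular Bound).** Every character satisfies $p_X+p_Y\le1+\sqrt{1-p_Z}$.

*Proof.* The claim is immediate if one of the exponents is zero, so assume that all are positive. Apply Lemma 17 to each of the three legs. This gives six sequences $e_{XZ}(a),e_{XY}(a),\dots$. Pass to a subsequence $n\to\infty$ on which all six logarithmic averages converge, for example
$$e_{XZ}=\lim\frac1{\ln n}\sum_{a\le n}\frac{e_{XZ}(a)}a .$$
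Then $e_{XZ}+e_{XY}\le1$, and similarly for the other two legs.

Fix $r>0$. Draw a line of slope $r$ through a uniformly random point of $[1,2]^2$. Follow the integer cells $(a,b)$ that it crosses until $a=n$. Apart from boundary effects, the line makes on average $r$ steps in $b$ within each column, and $1/r$ steps in $a$ within each row.

Sum the increments of $\ln\Lambda(C(a,b))$ along this path, using Lemma 17 and $b=ra+O(1)$. Taking expectations gives
$$\sum_{a\le n}\frac{p_Xr}{a\,(r+e_{XZ}(a))}+\sum_{b\le n}\frac{p_Y}{b\,(1+r\,e_{YZ}(b))}\le\ln n+O_r(1).$$
Write $e=e_{XZ}$ and $e'=e_{YZ}$. Jensen's inequality now yields
$$\frac{p_Xr}{r+e}+\frac{p_Y}{1+re'}\le1 .$$
Equivalently, for every $r>0$,
$$(1-p_X)e'r^2+(1+ee'-p_X-p_Y)r+(1-p_Y)e\ge0 .$$
Dividing by $r$ and minimizing over $r$ gives
$$\Big(\sqrt{ee'}+\sqrt{(1-p_X)(1-p_Y)}\Big)^2\ge p_Xp_Y .$$
Write $p_X=\cos^2\theta_X$ with $\theta_X\in[0,\pi/2)$, and similarly for $Y$ and $Z$. We have shown that
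$$\sqrt{e_{XZ}e_{YZ}}\ge\cos(\theta_X+\theta_Y).$$
The same holds for the other two pairs of legs.

We claim that $\theta_X+\theta_Y+\theta_Z\ge\pi/2$. If not, increase all three angles to angles $\theta'$ with sum $\pi/2$. Put $s_X=\cos\theta'_X$, and similarly for $Y$ and $Z$. With sums taken cyclically over the legs,
$$\sum s_X^2\ge\sum\big(s_X^2e_{XZ}+s_Y^2e_{YZ}\big)\ge2\sum s_Xs_Y\cos(\theta_X+\theta_Y)>2\sum s_Xs_Y\sin\theta'_Z=\sum s_X^2 .$$
The last equality uses $s_Y\sin\theta_Z'+s_Z\sin\theta_Y'=s_X$. This contradiction proves the claim.

Finally,
$$p_X+p_Y=1+\cos(\theta_X+\theta_Y)\cos(\theta_X-\theta_Y)\le1+\sin\theta_Z=1+\sqrt{1-p_Z}. \qquad ∎$$
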